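\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem*{The*}{Theorem}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{{\bf SL}}
\newcommand{\m}{{\bf m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hit}{\mathcal{H}}

\begin{document}

\title{Integral affine spheres and SYZ geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heller, Ouyang, and Pedit showed that infinitely many hyperbolic affine spheres on the thrice-punctured sphere have integral monodromy, and hence yield semi-flat Calabi--Yau metrics on torus bundles over a ball minus a Y-vertex. We determine all members of their family with this property: they correspond to the pairs of positive reduced fractions $p/q$, $u/v$ with $pq\mid u+v$ and $uv\mid(p+q)^3$. Their number grows like a power of the height, and they are Zariski dense. Density persists when the monodromies around the legs have orders $3$, $4$, $6$, or $\infty$, in any hyperbolic combination.
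\end{abstract}
\maketitle

\section{Introduction}

According to Strominger, Yau, and Zaslow \cite{SYZ}, two mirror Calabi--Yau $3$-folds should be dual special Lagrangian torus fibrations over a common base. In the semi-flat approximation, all geometry is carried by the smooth part $B$ of the base. It consists of a flat special affine structure and a Hessian metric whose potential solves the real Monge--Amp\`ere equation. These data make $TB$ a Calabi--Yau manifold. Its fibers can be rolled up into tori exactly when the monodromy $\rho\colon\pi_1(B)\to\SL_3(\R)$ is {\em integral}, that is, preserves a lattice $\Lambda\subset\R^3$.

The singular set in the base is expected to be a trivalent graph. Loftin, Yau, and Zaslow \cite{LYZ} therefore studied a ball minus a Y-vertex, $B=\Sigma\times(0,1)$, where $\Sigma$ is the thrice-punctured sphere. They obtained Monge--Amp\`ere metrics by coning affine spheres, following Baues and Cort\'es \cite{BC}, and left integrality open. Heller, Ouyang, and Pedit \cite{HOP} considered the hyperbolic affine spheres on $\Sigma$ with three cusps. These are parametrized by the complex line of cubic differentials $Q$ with at most double poles at the punctures. Their monodromies $\rho^Q$ fill out a component, the Hitchin component, of the real points of a cubic surface $\F$ with Lawton's \cite{Law} coordinates
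\begin{equation}\label{eq:xyz}
x=\tr A_1A_2^{-1},\qquad y=\tr A_1^{-1}A_2,\qquad z=\tr A_1A_2A_1^{-1}A_2^{-1}.
\end{equation}
Here $A_1,A_2,A_3$ are the unipotent local monodromies, with $A_1A_2A_3=I$.

The main theorem of \cite{HOP} says that $\rho^Q$ is integral for infinitely many $Q$. The series constructed there, using an argument of Alekseyev, lies on one algebraic curve. It has $O(\log T)$ members of {\em height} $x+y-6$ at most $T$. Two questions remain open in \cite{HOP}: does every integer point of $\F$ come from an integral representation, and can the integer points be characterized?

Related problems have been studied for other groups. The first integral Hitchin representations are the reflection groups of Kac and Vinberg \cite{KV}. Long, Reid, and Thistlethwaite \cite{LRT} found infinite families for the $(3,3,4)$ and $(3,4,4)$ triangle groups, again along curves. Kim and Ko \cite{KK} recently obtained integral representations of a Coxeter hexagon and a Coxeter octagon which are dense in Markov-type surfaces. For large classes of character varieties, integral points become Zariski dense after passing to a number field \cite{CL}, \cite{OAI}. A torus fibration, however, requires a point over $\Z$ itself, and in a prescribed real component.

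Our approach rests on the rank one matrices $E_i=\adj(A_i-I)$, which equal $(A_i-I)^2$ in the unipotent case. Their mutual pairings form a $3\times3$ matrix, which plays the role that the Cartan matrix has in Vinberg's theory of reflection groups \cite{Vin}. From it we read off the representation, the equation of the character variety, and an invariant lattice. In the unipotent case, the variables separate in the coordinates
\begin{equation}\label{eq:stau}
s=\frac{y-3}{x-3},\qquad \tau=\frac{\tr E_1E_3E_2}{\tr E_1E_2E_3},
\end{equation}
the second of which is the Fock--Goncharov triple ratio \cite{FG} of the three invariant flags. This answers both questions.

The same method handles local monodromies of order $3$, $4$, or $6$, which are all the finite orders greater than two in $\SL_3(\Z)$. This is of geometric interest: a leg of the Y-vertex that lies over a cusp is missing from the metric completion of $B$, whereas a leg with monodromy of finite order is present. Altogether we obtain the following

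\begin{The*}
Let $B$ be a $3$-ball with a Y-vertex deleted.
\begin{enumerate}[(i)]
\item The semi-flat Calabi--Yau metric on $TB$ belonging to $Q$ descends to a special Lagrangian torus fibration over $B$ if and only if $s=p/q$ and $\tau=u/v$ are positive rational numbers which, in lowest terms, satisfy
\begin{equation}\label{eq:div}
pq\mid u+v\qquad\text{and}\qquad uv\mid (p+q)^3.
\end{equation}
\item The number $N(T)$ of such $Q$ of height at most $T$ satisfies
\[
T^{1/4}\ll N(T)\ll_\varepsilon T^{2/3+\varepsilon}\qquad(T\to\infty).
\]
At most $12$ values of $Q$ give total spaces of the same homotopy type.
\item Prescribe orders $m_1,m_2,m_3\in\{3,4,6,\infty\}$, not all equal to $3$, for the monodromies around the legs, with $\infty$ meaning unipotent. Then the monodromies of semi-flat Calabi--Yau torus fibrations over $B$ are Zariski dense in the corresponding Hitchin component. If all $m_i$ are finite, the base completes near the vertex to a $3$-ball, and the added set is the Y-vertex.
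\end{enumerate}
\end{The*}

We do not determine the exact exponent in (ii). We expect it to be $1/4$, and we show that no polynomial family gives more. Like those of \cite{HOP}, our examples do not have the monodromy of the positive or negative vertex; for Monge--Amp\`ere metrics near such vertices, see \cite{AHJMM} and the references there.

\section{Convex domains, affine spheres, and torus fibrations}

\subsection{Triangle groups and Hitchin components}
Choose generators $\gamma_1,\gamma_2,\gamma_3$ of $\pi_1(\Sigma)$ encircling the punctures, with $\gamma_1\gamma_2\gamma_3=1$. Indices are read modulo $3$, and $A_i=\rho(\gamma_i)$ for a representation $\rho$. A {\em type} is a triple $\m\in\{3,4,6,\infty\}^3$ other than $(3,3,3)$. We put
\[
\delta_i=4\sin^2(\pi/m_i)\in\{3,2,1,0\},\qquad c_i=4-\delta_i .
\]
Imposing $\gamma_i^{m_i}=1$ for the finite $m_i$ gives a hyperbolic triangle group $\Delta$. Its uniformization in ${\bf PSL}_2(\R)\cong{\bf SO}^0_{2,1}$ defines a representation $\rho_0\colon\pi_1(\Sigma)\to\SL_3(\R)$.

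\begin{Def}
Let $\mathcal R_\m$ be the space of conjugacy classes of representations $\rho\colon\pi_1(\Sigma)\to\SL_3(\R)$ with
\begin{equation}\label{eq:tr}
\tr A_i=\tr A_i^{-1}=3-\delta_i,\qquad i=1,2,3.
\end{equation}
The {\em Hitchin component} $\Hit_\m\subset\mathcal R_\m$ is the connected component of $[\rho_0]$.
\end{Def}

Condition \eqref{eq:tr} says that $A_i$ is a rotation of order $m_i$, or is unipotent if $m_i=\infty$. On $\Hit_\m$ a unipotent $A_i$ has a single Jordan block. This is part of Theorem~\ref{thm:charvar} below, whose proof does not use the lemmas of this section.

\subsection{Affine spheres and their cones}
We use the following known results.
\begin{enumerate}[(a)]
\item On a surface of finite type and negative Euler characteristic, the holonomies of properly convex projective structures of finite volume form a connected component of the space of conjugacy classes of representations whose monodromies around the punctures are unipotent with one Jordan block \cite{CG}, \cite{M1}. The boundary of the convex domain is the limit set of the holonomy group \cite{M2}.
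\item Each open cone over a properly convex domain is asymptotic to a unique hyperbolic affine sphere whose affine normal is the position vector. Every hyperbolic affine sphere with this normalization and complete Blaschke metric arises in this way \cite{CY}; see also \cite{Lo}.
\end{enumerate}

\begin{Lem}\label{lem:sphere}
Let $[\rho]\in\Hit_\m$. Then $\rho$ embeds $\Delta$ as a discrete group preserving a unique properly convex domain $\Omega$, and also the hyperbolic affine sphere over $\Omega$. The quotient, with its cone points removed, is a hyperbolic affine sphere on $\Sigma$ with monodromy $\rho$.
\end{Lem}

\begin{proof}
Let $\Delta'\subset\Delta$ be a torsion-free normal subgroup of finite index. By (a) and the connectedness of $\Hit_\m$, the restriction $\rho|_{\Delta'}$ is the holonomy of a convex structure of finite volume. Its domain $\Omega$ is bounded by the limit set, and so is the only invariant one. The group $\rho(\Delta)$ normalizes $\rho(\Delta')$ and therefore preserves $\Omega$. The kernel of $\rho$ on $\Delta$ is finite and normal, hence trivial.

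If $A_i$ exchanged the two cones over $\Omega$, then $-A_i$ would preserve each of them. By the Perron--Frobenius theorem, $-A_i$ would have its spectral radius $1$ as an eigenvalue, contrary to \eqref{eq:tr}. So $\Delta$ preserves each cone and, by (b), its oriented affine sphere. The orbifolds $\Omega/\Delta$ and $\mathbb H^2/\Delta$ have the same fundamental group and the same peripheral subgroups. By Nielsen's theorem for planar discontinuous groups \cite{ZVC}, there is an isomorphism between them inducing the identity of $\Delta$.
\end{proof}

For $\m=(\infty,\infty,\infty)$ these are the affine spheres of \cite{HOP}, by (b), since the Blaschke metrics constructed there are complete. For any type, let $g$ be the Blaschke metric on $\Sigma$. The coning construction \cite[Lemma 1]{HOP} equips $B=\Sigma\times(0,1)$ with a flat special affine structure with monodromy $\rho$, and with the Monge--Amp\`ere metric
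\begin{equation}\label{eq:cone}
g_B=r^2(1-r^3)^{-2/3}dr^2+r(1-r^3)^{1/3}g .
\end{equation}
The resulting semi-flat Calabi--Yau metric on $TB$ descends to a special Lagrangian torus fibration $M_{\rho,\Lambda}=TB/\Lambda\to B$ precisely for the $\rho$-invariant lattices $\Lambda\subset\R^3$, viewed as parallel lattice bundles.

\begin{Lem}\label{lem:top}
\begin{enumerate}[(i)]
\item A given group occurs as $\pi_1(M_{\rho,\Lambda})$ for at most $12$ points $[\rho]\in\Hit_\m$.
\item If all $m_i$ are finite, the completion of $\Sigma\times(0,\frac12]$ with respect to $g_B$ is a closed $3$-ball, obtained by adding three segments with a common endpoint.
\end{enumerate}
\end{Lem}

\begin{proof}
We have $\pi_1(M_{\rho,\Lambda})=\Lambda\rtimes_\rho\pi_1(\Sigma)$. Since $\pi_1(\Sigma)$ is free of rank two, $\Lambda$ is the largest abelian normal subgroup. So the group determines the image of $\rho$ up to conjugation. By Lemma~\ref{lem:sphere}, two representations with the same image are monodromies of the same surface under two identifications with $\Sigma$. The extended mapping class group of $\Sigma$ has order $12$, which proves (i).

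In (ii), $g$ completes to an orbifold metric on $S^2$. By \eqref{eq:cone}, the level $r=0$ is at finite distance, and the diameter of the level $r$ tends to zero with $r$. Hence the completion is the cone over $S^2$, and the added set is the cone over the three punctures.
\end{proof}

\subsection{Integral monodromy}
By Lemmas~\ref{lem:sphere} and~\ref{lem:top}, the theorem in the introduction follows from the next three statements. The first two concern the type $(\infty,\infty,\infty)$.

\begin{The}\label{thm:class}
The map $Q\mapsto(s,\tau)$ defined by \eqref{eq:stau} is a homeomorphism $\C\to\R_{>0}^2$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\rho^Q$ is integral;
\item its character $(x,y,z)$ lies in $\Z^3$;
\item $s=p/q$ and $\tau=u/v$, in lowest terms, satisfy \eqref{eq:div}.
\end{enumerate}
In this case
\[
x=3+dq,\qquad y=3+dp,\qquad d=\frac{(p+q)^3(u+v)^2}{p^2q^2\,uv}.
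\]
Moreover, every integer point of $\F$, in either real component, is the character of a representation into $\SL_3(\Z)$.
\end{The}

\begin{The}\label{thm:count}
As $T\to\infty$ we have $T^{1/4}\ll N(T)\ll_\varepsilon T^{2/3+\varepsilon}$. For every proper algebraic subset $Z\subset\F$ there is $\theta>0$ such that $\gg T^\theta$ of the points counted by $N(T)$ lie outside $Z$.
\end{The}

\begin{The}\label{thm:dense}
For every type $\m$, the integral representations are Zariski dense in $\Hit_\m$.
\end{The}

\section{The character variety}

Fix a type $\m$, and let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric functions of the $\delta_i$. Let $[\rho]\in\mathcal R_\m$. Then $\det(A_i-I)=\tr A_i-\tr A_i^{-1}=0$, so the adjugate $E_i=\adj(A_i-I)$ has rank at most one. By Cayley--Hamilton,
\begin{equation}\label{eq:E}
E_i=A_i+A_i^{-1}-(2-\delta_i)I,\qquad A_iE_i=E_iA_i=E_i,\qquad \tr E_i=\delta_i .
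\end{equation}
We define
\begin{gather*}
X=\tr E_1(A_2^{-1}-I),\qquad Y=\tr E_1(A_2-I),\\
W=\tr E_1E_2E_3,\qquad W'=\tr E_1E_3E_2,
\end{gather*}
and abbreviate $S=X+Y$ and $S_k=S+\delta_i\delta_j$ for $\{i,j,k\}=\{1,2,3\}$. Expanding with \eqref{eq:E} relates $X,Y$ to the traces \eqref{eq:xyz}:
\begin{equation}\label{eq:shift}
x-X=y-Y=3-2\delta_1-2\delta_2+\delta_1\delta_2+\delta_3 .
\end{equation}

Let $\F_\m\subset\C^3$ be the cubic surface with coordinates $(X,Y,W)$ obtained by eliminating $W'$ from
\begin{equation}\label{eq:cubic}
W+W'=XY+\sigma_1S+2\sigma_3,\qquad WW'=S_1S_2S_3 .
\end{equation}
Along $Y=0$, the discriminant of the resulting quadratic equation for $W$ is
\begin{equation}\label{eq:disc}
(\sigma_1S+2\sigma_3)^2-4S_1S_2S_3=S^2(\sigma_1^2-4\sigma_2-4S).
\end{equation}
This has odd degree, so $\F_\m$ is irreducible. Finally, put
\[
S_\pm=4\left(c_1+c_2+c_3-4\pm\sqrt{c_1c_2c_3}\right),
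\]
and note that $S_+\ge4\sqrt2$ for every type.

\begin{The}\label{thm:charvar}
\begin{enumerate}[(i)]
\item Equations \eqref{eq:cubic} hold for every $[\rho]\in\mathcal R_\m$ with $Y\neq0$. The map $(X,Y,W)$ is a homeomorphism between the subsets of $\mathcal R_\m$ and of $\F_\m(\R)$ where $YW\ne0$.
\item This map identifies $\Hit_\m$ with
\[
H=\{(X,Y,W)\in\F_\m(\R)\,;\ S\ge S_+,\ W>0\},
\]
which is a connected component of $\F_\m(\R)$. On it, $X,Y>0$ and all $E_i\neq0$.
\item Suppose that $Y\ne0$ and $(W,W')\ne(0,0)$. Then $\rho$ is integral if and only if $X,Y,W\in\Z$. If $[\rho]\in\Hit_\m$, there are only finitely many invariant lattices up to scale.
\end{enumerate}
\end{The}

\begin{proof}
(i) The right-hand side of \eqref{eq:shift} is symmetric in $\delta_1,\delta_2$, so the same expansion gives $X=\tr E_2(A_1-I)$ and $Y=\tr E_2(A_1^{-1}-I)$. Substituting $A_1^{-1}=A_2A_3$ and using \eqref{eq:E}, we see that $X$ and $Y$ are unchanged by a cyclic shift of the indices:
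\begin{equation}\label{eq:cyclic}
X=\tr E_i(A_{i+1}^{-1}-I),\qquad Y=\tr E_i(A_{i+1}-I).
\end{equation}
Adding these gives $\tr E_iE_{i+1}=S+\delta_i\delta_{i+1}$.

Assume $Y\ne0$. Then each $E_i$ is non-zero, so $E_i=e_if_i$ for a vector $e_i$ and a covector $f_i$, both fixed by $A_i$. We claim that the covector $f_i(A_{i+1}-I)$ takes the value $Y$ on $e_i$ and vanishes on the other two vectors. The first assertion is \eqref{eq:cyclic}, and the vanishing on $e_{i+1}$ is clear. The vanishing on $e_{i+2}$ follows from
\[
A_{i+1}e_{i+2}=A_{i+1}A_{i+2}e_{i+2}=A_i^{-1}e_{i+2}.
\]
Consequently $e_1,e_2,e_3$ is a basis, which we take as the standard one.

Let $G$ be the matrix with entries $g_{ij}=f_i(e_j)$, let $P_i$ be the projection onto the $i$th coordinate axis, and put
\[
G_i=G+YP_i .
\]
Then $E_i=P_iG$, and the claim says that the $i$th row of $G_i$ is $f_iA_{i+1}$. The rows of $G_{i+1}$ numbered $i,i+1,i+2$ are thus $f_i$, $f_{i+1}A_{i+2}$, $f_{i+2}$. Right multiplication by $A_i$ turns them into $f_i$, $f_{i+1}$, $f_{i+2}A_i$. Hence
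\begin{equation}\label{eq:normal}
G_{i+1}A_i=G_{i+2},\qquad\text{that is,}\qquad G_{i+1}(A_i-I)=Y(P_{i+2}-P_{i+1}).
\end{equation}
Taking adjugates gives
\begin{equation}\label{eq:adj}
\adj(A_i-I)\adj(G_{i+1})=-Y^2P_i .
\end{equation}
Since $E_i=P_iG_{i+1}$, the left-hand side equals $\det(G_{i+1})P_i$. So $\det G_{i+1}=-Y^2$. All principal $2\times2$ minors of $G$ equal $-S$, whence $\det G_{i+1}=\det G-YS$. We conclude that
\begin{equation}\label{eq:G}
g_{ii}=\delta_i,\qquad g_{ij}g_{ji}=S_k,\qquad \det G=XY .
\end{equation}
Now $W=g_{12}g_{23}g_{31}$ and $W'=g_{21}g_{32}g_{13}$, and expanding the determinant gives $\det G=W+W'-\sigma_1S-2\sigma_3$. This proves \eqref{eq:cubic}.

Conversely, let $G$ be a real matrix satisfying \eqref{eq:G} for real numbers $X$ and $Y\ne0$. Then $\det G_i=-Y^2$, so \eqref{eq:normal} defines matrices $A_i\in\SL_3(\R)$ with $A_1A_2A_3=I$. By \eqref{eq:normal}, $A_i-I$ is singular. By \eqref{eq:adj}, its adjugate is $P_iG$, which has trace $\delta_i$. These two facts are equivalent to \eqref{eq:tr}. The $(1,1)$ entry of $G_3(A_2-I)=Y(P_1-P_3)$ shows that $\tr E_1(A_2-I)=Y$. The formula $E_i=P_iG$ then shows that $S$ and $W$ also have the expected values.

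Rescaling the $e_i$ conjugates $G$ and the $A_i$ by a diagonal matrix. If $W\ne0$, we can thereby give $g_{12},g_{23},g_{31}$ any values with product $W$, and the other entries are then determined by \eqref{eq:G}. The choice $(g_{12},g_{23},g_{31})=(W,1,1)$ provides the continuous inverse required in (i).

\smallskip
(ii) For $S>0$ we have $WW'>0$, and \eqref{eq:cubic} can be written as
\[
\tfrac14(X-Y)^2+W+\frac{S_1S_2S_3}{W}=\Theta,\qquad \Theta=\tfrac14S^2+\sigma_1S+2\sigma_3 .
\]
For fixed $S>0$, the solutions with $W>0$ form a closed convex curve, a point, or the empty set, according to whether
\[
\Theta^2-4S_1S_2S_3=\tfrac1{16}S^2(S-S_+)(S-S_-)
\]
is positive, zero, or negative. Hence $H$ is connected, and it is open and closed in $\F_\m(\R)$.

Since $\sigma_1^2-4\sigma_2\le\max_i\delta_i^2\le9$, formula \eqref{eq:disc} shows that a real point with $Y=0$ has $S\le9/4<S_+$. So $Y$, and by symmetry $X$, has no zero on $H$. Both are positive at the point $S=S_+$, where $X=Y$, and therefore on all of $H$. By (i), the preimage of $H$ in $\mathcal R_\m$ is open, closed, and connected, and the $E_i$ do not vanish on it.

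It remains to locate $\rho_0$. The uniformizing generators $\gamma_1,\gamma_2$ have lifts to $\SL_2(\R)$ with traces $\sqrt{c_1}$, $\sqrt{c_2}$, whose product has trace $-\sqrt{c_3}$. Thus $x=y=(\sqrt{c_1c_2}+\sqrt{c_3})^2-1$. By \eqref{eq:shift} we get $X=Y=S_+/2$, and then $W>0$ by \eqref{eq:cubic}.

\smallskip
(iii) If $\rho$ preserves a lattice, the $E_i$ map it into itself, so $X,Y,W$ are integers. Conversely, let $X,Y,W$, and hence $W'$, be integers. If $W\ne0$, it divides $S_3S_1S_2$ and so is a product of divisors of these three numbers. We take those divisors as $g_{12},g_{23},g_{31}$, which makes $G$ an integer matrix. If $W=0$, we do the same with $W'$ and the transposed entries.

Put $e_j'=A_{j+2}e_j=A_{j+1}^{-1}e_j$. These vectors are rational by \eqref{eq:normal}, so
\[
\Lambda=\sum_{j=1}^3\left(\Z e_j+\Z e_j'\right)
\]
is a lattice. We show that it is invariant. For all $i,j$, one of the two vectors $A_i^{\pm1}e_j$ equals $e_j$ or $e_j'$, while by \eqref{eq:E}
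\begin{equation}\label{eq:sum}
A_ie_j+A_i^{-1}e_j=g_{ij}e_i+(2-\delta_i)e_j .
\end{equation}
So all the vectors $A_i^{\pm1}e_j$ lie in $\Lambda$. Using \eqref{eq:sum} again, we find
\begin{align*}
A_ie_{i+2}'&=e_{i+2},\\
A_ie_{i+1}'&=A_i^2e_{i+1}=g_{i,i+1}e_i+(2-\delta_i)e_{i+1}'-e_{i+1},\\
A_ie_i'&=A_iA_{i+1}^{-1}e_i=g_{i+1,i}\,e'_{i+1}+(2-\delta_{i+1})e_i-A_{i+2}^{-1}e_i .
\end{align*}
Hence $A_i\Lambda\subset\Lambda$, with equality because $\det A_i=1$.

Finally, let $[\rho]\in\Hit_\m$ and let $\Lambda'$ be any invariant lattice. As $0\neq E_1\Lambda'\subset\Lambda'$, we may scale it so that $\Lambda'\cap\R e_1=\Z e_1$. Then $\Lambda'$ contains $e_1$, $E_2e_1=g_{21}e_2$, and $E_3e_1=g_{31}e_3$. Moreover, $f_1$, $f_1E_2=g_{12}f_2$, and $f_1E_3=g_{13}f_3$ take integer values on $\Lambda'$. Since $WW'\ne0$ and $\det G\ne0$, both triples are bases. So $\Lambda'$ lies between two fixed lattices.
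\end{proof}

\section{The integer points}

\subsection{Three cusps}
Let $\m=(\infty,\infty,\infty)$. Then $X=x-3$, $Y=y-3$, the height is $S$, and \eqref{eq:cubic} becomes
\begin{equation}\label{eq:cusp}
W+W'=XY,\qquad WW'=(X+Y)^3 .
\end{equation}
Here $S_-=0$, so the proof of Theorem~\ref{thm:charvar}(ii) shows that $H$ is the set of all real solutions with $X,Y>0$.

We recall three facts from \cite[Theorems 4 and 6]{HOP}. The characters $(x,y,z)$ of representations with unipotent $A_i$ form the zero set $\F$ of
\[
414-108x+x^3-108y+21xy+y^3-(51-9x-9y+xy)z+z^2 .
\]
Each real point of $\F$ is the character of a real representation. Lastly, $Q\mapsto[\rho^Q]$ is a homeomorphism onto the Hitchin component.

With $\widetilde W=z+3x+3y-21$, the polynomial above equals $\widetilde W^2-XY\widetilde W+(X+Y)^3$. So $\F$ is isomorphic to $\F_\m$ over $\Z$, and $\widetilde W$ is one of the two roots $W,W'$ of \eqref{eq:cusp}.

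\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\rho$ be a real representation with $(x,y,z)\in\Z^3$. Then $X$, $Y$, and both roots of \eqref{eq:cusp} are integers. If $Y\ne0$, the roots do not both vanish, so $\rho$ is integral by Theorem~\ref{thm:charvar}(iii). If $X\ne0$, we apply this to the dual representation, for which $X$ and $Y$ are interchanged. If $X=Y=0$, then $z=3$, and the character is that of the trivial representation. This proves the last assertion, and also the equivalence of (i) and (ii).

Substituting $Y=sX$ and $W'=\tau W$ into \eqref{eq:cusp} gives
\begin{equation}\label{eq:param}
X=\frac{(1+s)^3(1+\tau)^2}{s^2\tau},\qquad Y=sX,\qquad W=\frac{XY}{1+\tau}.
\end{equation}
For all $s,\tau>0$ these formulas define a point of $H$. So $(s,\tau)\colon H\to\R^2_{>0}$ is a homeomorphism.

At an integer point, $s$ and $\tau$ are rational. For reduced fractions $s=p/q$ and $\tau=u/v$, formula \eqref{eq:param} reads
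\[
X=dq,\qquad Y=dp,\qquad d=\frac{(p+q)^3}{p^2q^2}\cdot\frac{(u+v)^2}{uv}.
\]
Thus $X$ and $Y$ are integers if and only if $d$ is. Both factors of $d$ are in lowest terms. So $d\in\Z$ if and only if $p^2q^2\mid(u+v)^2$ and $uv\mid(p+q)^3$, which is \eqref{eq:div}. In that case $W$ is a rational root of a monic integer polynomial, and hence is an integer too.
\end{proof}

\begin{Rem}
For each value of $p+q$, condition \eqref{eq:div} leaves finitely many candidates. The table lists all solutions with $p+q\le5$, $p\le q$, and $u\le v$. The first one is the uniformization representation.
\[
\begin{array}{|c|l|l|}
\hline
(p,q)&(u,v)&d\\ \hline\hline
(1,1)&(1,1),\ (1,2),\ (1,4),\ (1,8)&32,\ 36,\ 50,\ 81\\ \hline
(1,2)&(1,1),\ (1,3),\ (1,9),\ (1,27)&27,\ 36,\ 75,\ 196\\ \hline
(1,3)&(1,2),\ (1,8),\ (1,32)&32,\ 72,\ 242\\ \hline
(2,3)&(1,5),\ (1,125)&25,\ 441\\ \hline
\end{array}
\]
Every Markov triple $a^2+b^2+c^2=3abc$ gives a solution as well, namely $(p,q,u,v)=(c,3ab-c,a^2,b^2)$. Passing to the dual torus fibration replaces $(p,q,u,v)$ by $(q,p,v,u)$.
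\end{Rem}

\begin{Rem}
The proof describes the integer points outside the Hitchin component too. Those with $XYS\ne0$ are given by \eqref{eq:param} and \eqref{eq:div} for rational $s,\tau\notin\{0,-1\}$ of either sign. By \eqref{eq:cusp}, the remaining points $(X,Y,W)$ are $(k,-k,0)$, $(k,-k,-k^2)$, $(0,-k^2,k^3)$, and $(-k^2,0,k^3)$ for $k\in\Z$.
\end{Rem}

\subsection{Counting}
For the upper bound we need the case of two variables of a theorem of Heath-Brown \cite[Theorem 15]{HB}. Let $F\in\Z[\xi_1,\xi_2]$ be absolutely irreducible of degree $3$, with coefficients bounded by $\|F\|$, and let $R_1,R_2\ge1$. Let $V>1$ be the largest value at $(R_1,R_2)$ of a monomial occurring in $F$. Then the number of integer zeros of $F$ with $|\xi_i|\le R_i$ is
\begin{equation}\label{eq:HB}
\ll_\varepsilon V^\varepsilon\exp\left(\frac{\log R_1\log R_2}{\log V}\right)\log(2\|F\|).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
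The polynomials
\begin{equation}\label{eq:quartic}
\begin{aligned}
X&=2(t^2+27),& W&=(t^2+2t+9)^3,\\
Y&=(t^2+3)(t^2+9),\qquad& W'&=(t^2-2t+9)^3
\end{aligned}
\end{equation}
solve \eqref{eq:cusp} with $X,Y>0$. Their height is $t^4+14t^2+81$, so $N(T)\gg T^{1/4}$.

Next we construct infinitely many polynomial families. Setting $W=\lambda S$ and $W'=S^2/\lambda$ reduces \eqref{eq:cusp} to the conic
\begin{equation}\label{eq:conic0}
\lambda XY=(X+Y)^2+\lambda^2(X+Y).
\end{equation}
Take $\lambda=4(t^2+1)^2(t^2+2)$ and
\[
X_0=8(t^2+2)^2(t^2-t+1),\qquad X_1=8(t^2+2)^2(t^2+t+1).
\]
Then $(X_0,X_1)$ solves \eqref{eq:conic0}, because $(t^2+2)(t^4+t^2+1)=1+(t^2+1)^3$. Define
\[
X_{j+1}=(\lambda-2)X_j-\lambda^2-X_{j-1}\in\Z[t].
\]
By Vieta's formulas, each pair $(X_j,X_{j+1})$ solves \eqref{eq:conic0}, and
\[
X_{j+1}X_{j-1}=X_j(X_j+\lambda^2).
\]
By induction, $X_j>0$ on $\R$ and $\deg X_j=6j$ for $j\ge1$. The irreducible curves
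\[
t\mapsto\big(X_j,\,X_{j+1},\,\lambda(X_j+X_{j+1})\big),\qquad j\ge1,
\]
are distinct, since $\log Y/\log X$ tends to $(j+1)/j$ at infinity on the $j$th one. So one of them meets $Z$ in a finite set. That curve contains $\gg T^{1/(6j+6)}$ integer points of $H$ of height at most $T$.

For the upper bound we may assume $p\le q$ and $u\le v$. Introduce the positive integers
\[
n=p+q,\qquad k=\frac{u+v}{pq},\qquad w=\frac{n^3}{uv},
\]
so that the height is $nwk^2\le T$. Write $u=u_0a^3$ and $v=v_0b^3$ with $u_0,v_0$ cube-free. Then $n=n_0ab$ for an integer $n_0$ with $n_0^3=wu_0v_0$. The product $u_0v_0$ is cube-free, so it is determined by $w$ and divides $w^2$. Thus $w$ determines $n_0$ and leaves $O(T^\varepsilon)$ choices for $(u_0,v_0)$.

Fix $w,k,a,u_0,v_0$. The solution is then determined by the point $(p,b)$ on the cubic
\[
kp(n_0ab-p)=u_0a^3+v_0b^3 .
\]
This cubic is absolutely irreducible, as its discriminant with respect to $p$ has degree $3$ in $b$. Its coefficients are bounded by a power of $T$. We have $b\le T$. From $v\ge kpq/2\ge kpn/4$ and $n^3=uvw$ we get
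\[
p\le\frac{4n^2}{kwu}\le R,\qquad R=\frac{4T^2}{w^3k^5a^3}.
\]
If $R<1$ there are no solutions. Otherwise \eqref{eq:HB} applies with $T^3\le V\le16T^4$, and gives $O(T^\varepsilon R^{1/3})$ of them. Summing, and renaming $\varepsilon$, we obtain
\[
N(T)\ll T^{2/3+\varepsilon/2}\sum_{w,k,a\le T}\frac1{w\,k^{5/3}a}\ll T^{2/3+\varepsilon}.\qedhere
\]
\end{proof}

\begin{Rem}
No non-constant polynomial map $\R\to H$ has height of lower degree than \eqref{eq:quartic}. Indeed, $X,Y>0$, so the height $S$ is positive and non-constant, and $\deg X,\deg Y\le\deg S$. Suppose $\deg S=2$. Then $S$ is irreducible over $\R$, and $W,W'$ are positive multiples of powers of $S$. Since $\deg(W+W')\le4$, we get $XY=\lambda S+S^2/\lambda$ for a constant $\lambda>0$. So $S$ divides one of $X,Y$, and hence both. Then $S^2$ divides $\lambda S$, which is impossible.
\end{Rem}

\subsection{Arbitrary type}
We prove Theorem~\ref{thm:dense} by the well-known device of moving along two conic fibrations in turn; compare \cite{HT}, \cite{GS}. The points to check are that it works over $\Z$ and stays in $H$. Call a rational number $\lambda$ {\em good} if $\lambda=4$, or if $\lambda>4$ and $\lambda(\lambda-4)$ is not a rational square.

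\begin{Lem}\label{lem:conic}
Suppose that $\lambda=W/S_k$ is good at some integer point of $H$. Then $\F_\m$ contains an irreducible curve on which $W=\lambda S_k$ and which carries infinitely many integer points of $H$. The same holds with $W'$ in place of $W$.
\end{Lem}

\begin{proof}
Consider the conic
\[
K\colon\quad \lambda^2S_k+S_iS_j=\lambda(XY+\sigma_1S+2\sigma_3)
\]
in the $(X,Y)$-plane. Setting $W=\lambda S_k$ embeds it in $\F_\m$. Integer points of $K$ map to integer points, since $W$ is then a rational algebraic integer. The connected component $K_0$ of $K(\R)$ through the given point maps into $H$.

The quadratic part of $K$ is $(X+Y)^2-\lambda XY$, with discriminant $\lambda(\lambda-4)\ge0$. If $K$ were singular or reducible, $K_0$ would therefore contain a real line. This is impossible, as $X,Y>0$ on $H$. So $K$ is a parabola, or a hyperbola with irrational asymptotes.

A parabola is parametrized by polynomials with rational coefficients, with the given point at parameter $0$. These take integer values at all multiples of a common denominator. For a hyperbola, Pell's equation provides $U\in\SL_2(\Z)$ with positive eigenvalues different from $1$ which preserves the quadratic part. Acting about the rational center of $K$, it preserves $K_0$ and has no periodic points there. A power of $U$ is congruent to $I$ modulo the denominator of the center, and so acts on the integer points of $K_0$. In both cases there are infinitely many such points.

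The last assertion follows because the involution $W\leftrightarrow W'$ preserves $\F_\m$, $H$, and the integer points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Theorem~\ref{thm:charvar}, we must show that the integer points of $H$ are Zariski dense in $\F_\m$. Neither set depends on the order of the $m_i$.

We first find an integer point at which $\lambda=W/S_3$ is good. Guided by the reflection groups of \cite{KV}, take
\[
X=Y=c_1c_2+c_3+2(c_1+c_2+c_3)-8 .
\]
Then $S\ge S_+$ by the inequality of arithmetic and geometric means, and
\[
S_1=(c_2+2)(2c_1+c_3),\quad S_2=(c_1+2)(2c_2+c_3),\quad S_3=3(c_1c_2+2c_3).
\]
Equations \eqref{eq:cubic} are solved by
\begin{align*}
W&=(c_1c_2+8)X+\sigma_3=(c_1+2)(c_2+2)(c_1c_2+2c_3),\\
W'&=(c_3+8)X+\sigma_3=3(2c_1+c_3)(2c_2+c_3).
\end{align*}
This is an integer point of $H$ with $\lambda=(c_1+2)(c_2+2)/3$. Unless $c_1=c_2\le2$, the value of $\lambda$ is one of
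\[
4,\quad5,\quad6,\quad\tfrac{20}3,\quad8,\quad\tfrac{25}3,\quad10,\quad12,
\]
and each of these is good. After reordering, this covers every type except $\m=(4,4,4)$. For that type, $(X,Y,W)=(12,9,125)$ lies in $H$ and has $\lambda=5$.

Lemma~\ref{lem:conic} now gives infinitely many integer points of $H$ with $W=\lambda S_3$. Since $X,Y>0$, the function $S$ is unbounded on them. At these points
\[
\mu=\frac{W'}{S_1}=\frac{S_2}{\lambda}
\]
is therefore unbounded, and it lies in $\frac1\ell\Z$ for a fixed integer $\ell$. If $\mu(\mu-4)$ is a rational square, then $(\ell\mu-2\ell)^2-4\ell^2$ is the square of an integer, which happens for only finitely many $\mu$. So infinitely many of the values $\mu$ are good.

For each good value, Lemma~\ref{lem:conic} yields an irreducible curve with $W'=\mu S_1$ that lies in the Zariski closure of the integer points of $H$. These curves are distinct, because $S_1\neq0$ on $H$. As $\F_\m$ is an irreducible surface, the closure is all of $\F_\m$.
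\end{proof}

\begin{thebibliography}{99}

\bibitem{AHJMM} R. Andreasson, J. Hultgren, M. Jonsson, E. Mazzon, and N. McCleerey, {\em Regularity of the solution to a real Monge--Amp\`ere equation on the boundary of a simplex}, arXiv:2403.01620.

\bibitem{BC} O. Baues and V. Cort\'es, {\em Proper affine hyperspheres which fiber over projective special K\"ahler manifolds}, Asian J. Math. {\bf 7} (2003).

\bibitem{CY} S.-Y. Cheng and S.-T. Yau, {\em Complete affine hypersurfaces. Part I. The completeness of affine metrics}, Comm. Pure Appl. Math. {\bf 39} (1986).

\bibitem{CG} S. Choi and W. Goldman, {\em Convex real projective structures on closed surfaces are closed}, Proc. Amer. Math. Soc. {\bf 118} (1993).

\bibitem{CL} S. Coccia and D. Litt, {\em Density of integral points in the Betti moduli of quasi-projective varieties}, arXiv:2507.00167.

\bibitem{FG} V. Fock and A. Goncharov, {\em Moduli spaces of convex projective structures on surfaces}, Adv. Math. {\bf 208} (2007).

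\bibitem{GS} A. Ghosh and P. Sarnak, {\em Integral points on Markoff type cubic surfaces}, arXiv:1706.06712.

\bibitem{HT} B. Hassett and Y. Tschinkel, {\em Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math. {\bf 199}, Birkh\"auser, 2001.

\bibitem{HB} D. R. Heath-Brown, {\em Counting rational points on algebraic varieties}, in: Analytic number theory, Lecture Notes in Math. {\bf 1891}, Springer, 2006.

\bibitem{HOP} S. Heller, C. Ouyang, and F. Pedit, {\em Higgs bundles and SYZ geometry}, arXiv:2203.04224.

\bibitem{KV} V. Kac and E. Vinberg, {\em Quasi-homogeneous cones}, Mat. Zametki {\bf 1} (1967).

\bibitem{KK} S. Y. Kim and S. Ko, {\em Infinitude of integral Hitchin representations of Coxeter polygons}, arXiv:2611.11930.

\bibitem{Law} S. Lawton, {\em Generators, relations and symmetries in pairs of $3\times3$ unimodular matrices}, J. Algebra {\bf 313} (2007).

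\bibitem{Lo} J. Loftin, {\em Survey on affine spheres}, in: Handbook of geometric analysis, No. 2, International Press, 2010.

\bibitem{LYZ} J. Loftin, S.-T. Yau, and E. Zaslow, {\em Affine manifolds, SYZ geometry and the ``Y'' vertex}, J. Differential Geom. {\bf 71} (2005), and erratum.

\bibitem{LRT} D. Long, A. Reid, and M. Thistlethwaite, {\em Zariski dense surface subgroups in $\mathrm{SL}(3,\Z)$}, Geom. Topol. {\bf 15} (2011).

\bibitem{M1} L. Marquis, {\em Espace des modules marqu\'es des surfaces projectives convexes de volume fini}, Geom. Topol. {\bf 14} (2010).

\bibitem{M2} L. Marquis, {\em Surface projective convexe de volume fini}, Ann. Inst. Fourier {\bf 62} (2012).

\bibitem{OAI} OpenAI, {\em Integral points on character varieties of curves}, preprint, 2026, github.com/openai/math.

\bibitem{SYZ} A. Strominger, S.-T. Yau, and E. Zaslow, {\em Mirror symmetry is T-duality}, Nuclear Phys. B {\bf 479} (1996).

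\bibitem{Vin} E. Vinberg, {\em Discrete linear groups generated by reflections}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 35} (1971).

\bibitem{ZVC} H. Zieschang, E. Vogt, and H.-D. Coldewey, {\em Surfaces and planar discontinuous groups}, Lecture Notes in Math. {\bf 835}, Springer, 1980.

\end{thebibliography}

\end{document}
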